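\documentclass[reqno,a4paper,12pt]{amsart}

\numberwithin{equation}{section}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Compactly supported Gabor bases in higher dimensions]{Compactly Supported Gabor Orthonormal Bases in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


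\begin{abstract}
By a theorem of Liehr, a lattice of density one in $\R^2$ admits a Gabor orthonormal basis with compactly supported window only if its projection onto the time axis is discrete. We show that the situation is reversed for $d\ge2$: almost every lattice of density one in $\R^{2d}$ admits such a basis, with a window of arbitrarily small support. We give a necessary and sufficient condition for a class that contains all planar lattices, all symplectically rational lattices and the Han--Wang lattices in every dimension. Finally, for symplectically rational lattices with dense projection we determine the optimal decay of a window, which is $e^{-\kappa|x|\log|x|}$. This is new also for $d=1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{}
Write $e(s)=e^{2\pi is}$. For $z=(x,\xi)\in\R^{2d}$ and $g\in L^2(\R^d)$ put $\rho(z)g(y)=e(\xi\cdot y)g(y-x)$ and $\pi_1z=x$. Given a full-rank lattice $\Lambda\subset\R^{2d}$, we call $g$ an \emph{orthonormal window} for $\Lambda$ if the Gabor system
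$$
\mathbf G(g,\Lambda)=\{\rho(\lambda)g:\lambda\in\Lambda\}
$$
is an orthonormal basis for $L^2(\R^d)$. By the density theorem and a theorem of Bekka \cite{bekka}, an orthonormal window exists if and only if the density $D(\Lambda)$ equals one. We ask when it can be chosen with compact support.

Han and Wang \cite{HW01,HW04} showed that this is possible if $\Lambda$ is generated by a rational matrix. Their construction, together with the bounded common fundamental domains of Grepstad and Kolountzakis \cite{GK}, works whenever $\pi_1(\Lambda)$ is discrete. Indicator windows on block triangular lattices were studied by Lai and Mayeli \cite{LM19}. Han and Wang conjectured that no compactly supported window exists for $\{(m+\alpha n,n):m,n\in\Z\}$ with $\alpha$ irrational. Liehr \cite{liehr} proved this and deduced that for $d=1$ a compactly supported orthonormal window exists if and only if $D(\Lambda)=1$ and $\pi_1(\Lambda)$ is discrete. We know of no earlier example, in any dimension, of such a window for a lattice with non-discrete projection.

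\subsection{}
In higher dimensions the answer involves the symplectic form $\sigma((x,\xi),(x',\xi'))=\xi\cdot x'-\xi'\cdot x$ and the adjoint lattice $\Lambda^\circ=\{z:\sigma(z,\Lambda)\subseteq\Z\}$. A lattice is \emph{symplectically rational} if $\sigma(\Lambda,\Lambda)\subseteq\Q$, or equivalently if $\Lambda\cap\Lambda^\circ$ has finite index in $\Lambda$. This notion also governs the existence of Schwartz frame windows at density larger than one \cite{ETV,DLT,CKP,CP}.

\begin{theorem}\label{thm:main1}
Let $\Lambda\subset\R^{2d}$ be a lattice with $D(\Lambda)=1$ such that $\pi_1(\Lambda\cap\Lambda^\circ)$ spans $\R^d$. Then the following are equivalent:
\begin{enumerate}
\item $\Lambda$ has a compactly supported orthonormal window;
\item $\pi_1(\Lambda)$ is discrete, or $\Lambda$ is not symplectically rational.
\end{enumerate}
\end{theorem}

The spanning condition holds for all symplectically rational lattices. For $d=1$ density one means $\Lambda^\circ=\Lambda$, so Liehr's criterion is a special case. The condition also holds for the Han--Wang lattices
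$$
\Lambda_A=\{(m+An,n):m,n\in\Z^d\},\quad A\in\R^{d\times d},
$$
because $\Z^d\times\{0\}\subseteq\Lambda_A\cap\Lambda_A^\circ$. On $\Lambda_A$ the form $\sigma$ equals $n\cdot(A-A^T)n'$ modulo $\Z$. Hence \emph{$\Lambda_A$ has a compactly supported orthonormal window if and only if $A$ is rational or $A-A^T$ is not rational.} For example, the matrices
$$
\begin{pmatrix}\sqrt2&0\\0&\sqrt3\end{pmatrix},\qquad
\begin{pmatrix}0&\sqrt2\\ \sqrt3&0\end{pmatrix}
$$
give lattices with the same dense projection. The first has no compactly supported orthonormal window and the second has one.

\subsection{}
The existence part holds far beyond this class. Let $V$ be the identity component of the closure of $\pi_1(\Lambda)$, which is a subspace of $\R^d$, and let $\Lambda_0=\{\lambda\in\Lambda:\pi_1\lambda\in V\}$. Then $\pi_1(\Lambda_0)$ is dense in $V$. We call $\Lambda$ \emph{exceptional} if there is an alternating bilinear form $\Theta$ on $\R^d$ such that
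\begin{equation}\label{eq:exceptional}
\sigma(\lambda,\mu)-\Theta(\pi_1\lambda,\pi_1\mu)\in\Q,\quad\lambda,\mu\in\Lambda_0.
\end{equation}

\begin{theorem}\label{thm:main2}
Let $\Lambda\subset\R^{2d}$ be a lattice with $D(\Lambda)=1$ that is not exceptional. Then $\Lambda$ has a compactly supported orthonormal window. If moreover $\pi_1(\Lambda)$ and $\pi_1(\Lambda^\circ)$ are dense, then for every $\eps>0$ it has one supported in a ball of radius $\eps$. For $d\geq2$, all these hypotheses hold for almost every lattice of density one.
\end{theorem}

Here ``almost every'' refers to Haar measure on $\mathrm{SL}_{2d}(\R)$.

\subsection{}
For symplectically rational lattices the obstruction extends beyond compact support, and we find its exact strength. For $\kappa>0$ let
$$
I_\kappa(g)=\int_{\R^d}|g(y)|^2e^{\kappa|y|\log(1+|y|)}\,dy.
$$

\begin{theorem}\label{thm:main3}
Let $\Lambda\subset\R^{2d}$ be symplectically rational with $D(\Lambda)=1$.
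\begin{enumerate}
\item If $\pi_1(\Lambda)$ is not discrete, then every orthonormal window $g$ satisfies $I_\kappa(g)=\infty$ for some $\kappa>0$.
\item If $\pi_1(\Lambda)$ is dense, then for every $\kappa>0$ there is an orthonormal window $g$ with $I_\kappa(g)<\infty$. Moreover, there are compactly supported windows that generate Riesz bases along $\Lambda$ with bounds arbitrarily close to one.
\end{enumerate}
\end{theorem}

For $d=1$ both parts apply to every lattice of density one with non-discrete projection. In particular, the Han--Wang conjecture has no analogue for Riesz bases.

\subsection{}
These results do not classify all lattices for $d\ge2$. They leave undecided the exceptional lattices with non-discrete projection for which $\pi_1(\Lambda\cap\Lambda^\circ)$ does not span $\R^d$. These lie in a countable union of proper algebraic subsets. Proposition \ref{prop:example} shows that the criterion of Theorem \ref{thm:main1} is false for some of them.

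Following Bekka, we work in the von Neumann algebra generated by $\rho(\Lambda)$. There a compactly supported window corresponds to a unitary with compact spectrum, which we obtain as an infinite product. The only obstruction to this construction is a determinant, and it disappears in algebras of type II$_1$.

Several ingredients are adapted from earlier work. Lemma \ref{lem:comparison} uses Connes' $2\times2$ matrix trick \cite{C73} and the noncommutative Khintchine inequality for $p=4$. Lemma \ref{lem:folner} is modelled on approximate cohomology vanishing for Rokhlin flows \cite{MT,HM}, and Lemma \ref{lem:model} on the splitting arguments in \cite{C75}. Lemma \ref{lem:squares} is in the spirit of Dritschel's factorization theorem \cite{dritschel}. The use of commutators in Lemma \ref{lem:key} is inspired by Fack and de la Harpe \cite{FH}. The proof of Theorem \ref{thm:main3}(1) applies Liehr's argument with zero-free entire functions \cite{liehr} to a determinant.

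\section{Unitaries with compact spectrum}

The aim of this section is Theorem \ref{thm:abstract}, from which we will derive Theorem \ref{thm:main2}. Throughout, $\M$ is a von Neumann algebra with a faithful normal tracial state $\tau$. We write $\|x\|$ for the operator norm and $\|x\|_p=\tau(|x|^p)^{1/p}$. We fix a $\tau$-preserving, $\|\cdot\|_2$-continuous action $\alpha$ of $\R^d$ on $\M$. The closed ball of radius $r$ about $0\in\R^d$ is denoted by $B_r$.

\subsection{Cocycles and spectra}

A \emph{cocycle} is a $\|\cdot\|_2$-continuous family $c=(c_t)_{t\in\R^d}$ of unitaries in $\M$ with $c_{s+t}=c_s\alpha_s(c_t)$. For cocycles $c,c'$ put
$$
\alpha^{c,c'}_t(x)=c_t\alpha_t(x)c_t'^*,\qquad \alpha^c=\alpha^{c,c}.
$$
This defines a unitary representation of $\R^d$ on $L^2(\M)$. We have $\alpha^{c,c''}_t(xy)=\alpha^{c,c'}_t(x)\alpha^{c',c''}_t(y)$ and $\alpha_t^{c',c}(x^*)=\alpha^{c,c'}_t(x)^*$.

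The \emph{spectrum} $\spec_{c,c'}(x)$ is the support of the measure $\mu_x$ defined by $\langle\alpha_t^{c,c'}(x),x\rangle=\int e(t\cdot y)\,d\mu_x(y)$. The elements with spectrum in a given closed set form a $\|\cdot\|_2$-closed subspace. For elements with compact spectra one has \cite{arveson}
$$
\spec_{c,c''}(xy)\subseteq\spec_{c,c'}(x)+\spec_{c',c''}(y),\qquad
\spec_{c',c}(x^*)=-\spec_{c,c'}(x).
$$
The \emph{defect} of $x$ is
$$
[x]_{c,c'}=\Big(\int_{[0,1]^d}\|\alpha^{c,c'}_t(x)-x\|_2^2\,dt\Big)^{1/2}.
$$
It satisfies $[x]\le2\|x\|_2$ and $[xy]\le\|x\|[y]+\|y\|[x]$, with the appropriate subscripts. We write a single subscript when $c=c'$. Since $[x]^2$ is comparable to $\int\min(1,|y|^2)\,d\mu_x(y)$, we also have
\begin{equation}\label{eq:defect}
\|\alpha_t^{c,c'}(x)-x\|_2\le C(1+|t|)[x]_{c,c'}.
\end{equation}
Fix a Schwartz function $k\ge0$ with $\int k=1$ and $\supp\widehat k\subseteq B_1$, and let $S_rx=\int k(t)\alpha^{c,c'}_{t/r}(x)\,dt$. Then
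\begin{equation}\label{eq:smoothing}
\|S_rx\|\le\|x\|,\quad \spec_{c,c'}(S_rx)\subseteq B_r,\quad \|S_rx-x\|_2\le C_r[x]_{c,c'}.
\end{equation}
If $c=c'$, then $S_r$ preserves self-adjointness.

We use two equivalence relations on cocycles:
\begin{itemize}
\item $c\sim c'$ if $\spec_{c,c'}(u)$ is compact for some unitary $u$;
\item $c\approx c'$ if there are unitaries $u$ with $[u]_{c,c'}$ arbitrarily small.
\end{itemize}
For $a\in\R^d$ let $c^a_t=e(t\cdot a)c_t$, and let $H(c)=\{a:c\approx c^a\}$. Thus $a\in H(c)$ means that there are unitaries $v$ for which $\alpha_t^c(v)-e(t\cdot a)v$ is arbitrarily small. The set $H(c)$ is a closed subgroup of $\R^d$, and $c\approx c'$ implies $H(c)=H(c')$.

Fix a free ultrafilter $\omega$ on $\N$. The ultrapower $\M^\omega$ is the finite von Neumann algebra of bounded sequences in $\M$, modulo those with $\lim_\omega\|x_n\|_2=0$. The classes with $\lim_\omega[x_n]_c=0$ form a von Neumann subalgebra $Q_c$. We call $c$ \emph{divisible} if $Q_c$ is of type II$_1$.

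We use the following standard facts; see \cite[Chapters 6 and 8]{KR} and \cite[Chapter XIV]{takesaki}. Unitaries and projections in $\M^\omega$ lift to sequences of the same kind, and self-adjoint elements lift with the same norm bound. In a finite von Neumann algebra with centre-valued trace $T$:
\begin{itemize}
\item two projections are equivalent if and only if $T$ agrees on them, and hence any two unital embeddings of the matrix algebra $\Mat_m$ are unitarily conjugate;
\item $T(x)$ is a norm limit of convex combinations of unitary conjugates of $x$ (Dixmier's theorem);
\item the algebra is of type II$_1$ if and only if it contains unital copies of $\Mat_{2^n}$ for all $n$, and then every central $z$ with $0\le z\le1$ equals $T(p)$ for some projection $p$.
\end{itemize}

For a unital embedding $\iota:\Mat_m\to\M$ put $[\iota]_c=\sup_{\|x\|\le1}[\iota(x)]_c$. If $c$ is divisible, then $\M$ is of type II$_1$, since a summand of type I$_n$ would give one of $\M^\omega$. A unital embedding $\Mat_m\to Q_c$ is then conjugate in $\M^\omega$ to a constant one, so it lifts. Hence for divisible $c$ there are unital embeddings $\iota:\Mat_{2^n}\to\M$ with $[\iota]_c$ arbitrarily small.

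\subsection{Approximately invariant unitaries}

We first give two criteria for $c\approx c'$.

\begin{lemma}\label{lem:comparison}
Suppose that for every $\delta>0$ there is a finite family $(x_j)$ in $\M$ with
$$
\Big\|\sum_jx_jx_j^*-1\Big\|_2\le\delta,\quad
\Big\|\sum_jx_j^*x_j-1\Big\|_2\le\delta,\quad
\sum_j[x_j]_{c,c'}^2\le\delta^2.
$$
Then $c\approx c'$.
\end{lemma}

\begin{proof}
Let $Q$ be the algebra $Q_{\diag(c,c')}$ associated with $\Mat_2(\M)$. It suffices to show that $\diag(1,0)$ and $\diag(0,1)$ are equivalent in $Q$. Indeed, the corner entry of a partial isometry between them lifts to unitaries $u_n$ with $\lim_\omega[u_n]_{c,c'}=0$. A central projection of $Q$ has the form $\diag((p_n),(q_n))$ with projections $p_n,q_n\in\M$. So we must prove that $\lim_\omega(\tau(p_n)-\tau(q_n))=0$.

Centrality gives
\begin{equation}\label{eq:central}
\lim_\omega\|p_ny_n-y_nq_n\|_2=0
\end{equation}
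for every bounded sequence with $\lim_\omega[y_n]_{c,c'}=0$. This remains true if only $\sup_n\|y_n\|_4<\infty$. To see this, let $N_K$ be the nearest point projection of $L^2(\M)$ onto the closed convex set $\{x:\|x\|\le K\}$. It is $1$-Lipschitz and commutes with $\alpha^{c,c'}$, so $[N_Ky]\le[y]$. Truncating the singular values of $y$ shows that $\|y-N_Ky\|_2\le\|y\|_4^2/K$. Now apply \eqref{eq:central} to $N_Ky_n$ and let $K\to\infty$.

Take the family for $\delta=1/n$ and put $y_n=\sum_j\zeta_jx_j$, where the $\zeta_j$ are independent and uniform on the unit circle. Expanding the products gives $\E[y_n]^2_{c,c'}\le n^{-2}$ and
$$
\E\|y_n\|_4^4\le\Big\|\sum_jx_jx_j^*\Big\|_2^2+\Big\|\sum_jx_j^*x_j\Big\|_2^2\le8.
$$
The random variable
$$
D_n=\tau\big((p_ny_n-y_nq_n)y_n^*\big)=\tau(p_ny_ny_n^*)-\tau(q_ny_n^*y_n)
$$
satisfies $\E D_n=\tau(p_n)-\tau(q_n)+O(1/n)$ and $\E D_n^2\le8$. Let $G_n$ be the event that $\|y_n\|_4\le K$ and $[y_n]_{c,c'}\le n^{-1/2}$. By \eqref{eq:central}, $\lim_\omega\sup_{G_n}|D_n|=0$. The complement of $G_n$ has probability at most $8K^{-4}+1/n$. The Cauchy--Schwarz inequality yields $\lim_\omega|\E D_n|\le8K^{-2}$, and $K$ is arbitrary.
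\end{proof}

\begin{lemma}\label{lem:folner}
If $H(c)=H(c')=\R^d$, then $c\approx c'$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and $L>16d/\delta^2$, and let $I=[0,L]^d$. For $j\in L^{-1}\Z^d$ let
$$
x_j=L^{-d}\int_Ie(-j\cdot t)\,c_tc_t'^*\,dt.
$$
Parseval's identity gives $\sum_jx_jx_j^*=\sum_jx_j^*x_j=1$, with strong convergence. The element $e(-j\cdot s)\alpha_s^{c,c'}(x_j)$ is the same integral taken over $I+s$. For $s\in[0,1]^d$, the periodic extensions of $c_tc_t'^*$ from $I$ and from $I+s$ differ on at most a proportion $d/L$ of a period. Another use of Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_j\|\alpha_s^{c,c'}(x_j)-e(j\cdot s)x_j\|_2^2\le4d/L<\delta^2/4.
\end{equation}

Choose a finite set $J$ such that $\sum_{j\in J}x_jx_j^*$ and $\sum_{j\in J}x_j^*x_j$ are within $\delta/2$ of $1$ in $\|\cdot\|_2$. Choose a finite set $F\subset L^{-1}\Z^d$ such that $a\pm J\subseteq F$ for all but a proportion $\delta/2$ of the points $a\in F$. For $a\in F$ choose unitaries $v_a,v_a'$ with $[v_a]_{c,c^a}$ and $[v'_a]_{c',c'^a}$ less than $\eta$, and put
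$$
y_{a,b}=|F|^{-1/2}v_a^*x_{a-b}v_b',\quad a,b\in F.
$$
Then
$$
\sum_{a,b}y_{a,b}y_{a,b}^*=\frac1{|F|}\sum_av_a^*\Big(\sum_bx_{a-b}x_{a-b}^*\Big)v_a
$$
is within $\delta$ of $1$, and so is $\sum y_{a,b}^*y_{a,b}$. The approximate frequencies $-a$, $a-b$, $b$ of the three factors cancel. Hence \eqref{eq:parseval} gives $\sum[y_{a,b}]^2_{c,c'}\le\delta^2$ once $\eta$ is small enough. Lemma \ref{lem:comparison} applies.
\end{proof}

\subsection{A sum of squares argument}

Next we pass from small defect to small spectrum. In the following lemma it is essential that the number of squares does not depend on $r$.

\begin{lemma}\label{lem:squares}
There are $m_0\in\N$ and $\eta_0\in(0,1)$, depending only on $d$, with the following property. Let $r>0$ and let $h=h^*\in\M$ satisfy $\spec_c(h)\subseteq B_r$ and $\|h-1\|\le\eta_0$. Then $h=\sum_{j=1}^{m_0}b_j^*b_j$ with $\spec_c(b_j)\subseteq B_r$.
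\end{lemma}

\begin{proof}
Choose $\varphi_1,\dots,\varphi_{m_0}\in C_c^\infty(\R^d)$, with supports of diameter at most $1$, whose sum is $1$ on $B_1$. Write $\varphi_j(y)=\int k_j(t)e(t\cdot y)\,dt$ and put $\Phi_jx=\int k_j(t)\alpha^c_{t/r}(x)\,dt$. Then $\|\Phi_jx\|\le C\|x\|$ with $C=\max_j\|k_j\|_{L^1}$, and $\spec_c(\Phi_jx)\subseteq r\supp\varphi_j\cap\spec_c(x)$.

Let $Y$ be the real Banach space of self-adjoint elements with spectrum in $B_r$. For $y\in Y$ we have $\sum_j\Phi_jy=y$, and therefore
$$
\sum_j(1+\Phi_jy)^*(1+\Phi_jy)=m_0+2y+q(y),\qquad q(y)=\sum_j(\Phi_jy)^*\Phi_jy.
$$
The bound on the diameters ensures that $q(y)\in Y$. Moreover,
$$
\|q(y)-q(y')\|\le m_0C^2(\|y\|+\|y'\|)\|y-y'\|.
$$
Put $R=(2m_0C^2)^{-1}$ and $\eta_0=\min(R/m_0,1/2)$. The map $y\mapsto\frac12(m_0(h-1)-q(y))$ is a contraction of the ball of radius $R$ in $Y$. With $y$ its fixed point, take $b_j=m_0^{-1/2}(1+\Phi_jy)$.
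\end{proof}

We call a cocycle $c$ \emph{split} if $\alpha^c$ fixes pointwise a unital copy of $\Mat_{2^n}$ for every $n$. Split cocycles are divisible.

\begin{lemma}\label{lem:key}
Let $c$ be split. For every $\eps>0$ there is $\delta>0$ such that for every unitary $u$ with $[u]_c<\delta$ there is a unitary $v$ with $\|u-v\|_2\le\eps$ and $\spec_c(v)\subseteq B_\eps$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of unitaries $(u_n)\in Q_c$ with the following property: for every $\eps>0$ there are unitaries $v_n$ with $\spec_c(v_n)\subseteq B_\eps$ and $\lim_\omega\|u_n-v_n\|_2<\eps$. This is a $\|\cdot\|_2$-closed group. If the lemma failed for some $\eps$, counterexamples with $[u_n]_c\to0$ would define a unitary of $Q_c$ outside $\mathcal G$. So it suffices to show that $\mathcal G$ contains every unitary of $Q_c$.

Fix an invariant copy of $\Mat_m$ with $m\ge m_0+2$, and let $\mathcal N$ be its relative commutant. Then $\M=\Mat_m\otimes\mathcal N$ and $\alpha^c=\mathrm{id}\otimes\alpha^c|_{\mathcal N}$. Also $Q_c=\Mat_m\otimes Q'$, where $Q'=Q_c\cap\mathcal N^\omega$. The group $\mathcal G$ contains the unitaries of $\Mat_m$.

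\emph{Step 1: $\diag(e^{ih},e^{-ih},1,\dots,1)\in\mathcal G$ for all self-adjoint $h\in Q'$.}
Represent $h$ by self-adjoint $h_n\in\mathcal N$ with $\|h_n\|\le\|h\|$. Fix $r>0$ and $\gamma\in(0,1)$. Choose a polynomial $p$, of degree $K\ge1$ say, with $|p(s)-e^{is}|\le\gamma\eta_0/2$ for real $|s|\le\|h\|$. By \eqref{eq:smoothing} we may replace $h_n$ by $S_{r/K}h_n$ without changing $h$. Then $a_n=p(h_n)$ has spectrum in $B_r$, and $\|a_n^*a_n-1\|\le3\gamma\eta_0/2$. Lemma \ref{lem:squares}, applied in $\mathcal N$, gives
$$
1+\frac{1-\gamma}{2\gamma}(1-a_n^*a_n)=\sum_{j=1}^{m_0}b_{n,j}^*b_{n,j},\qquad\spec_c(b_{n,j})\subseteq B_{2r}.
$$
Consequently the column
$$
f_n=\Big(\sqrt{\tfrac{1-\gamma}2}\,a_n,\ \sqrt{\tfrac{1-\gamma}2},\ \sqrt\gamma\,b_{n,1},\dots,\sqrt\gamma\,b_{n,m_0},\ 0,\dots,0\Big)^T\in\mathcal N^m
$$
satisfies $f_n^*f_n=1$ exactly. Hence $1-2f_nf_n^*\in\M$ is unitary, with spectrum in $B_{4r}$. It is within $O(\sqrt\gamma)$ in norm of
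$$
\begin{pmatrix}0&-e^{ih_n}\\-e^{-ih_n}&0\end{pmatrix}\oplus1.
$$
Since $r$ and $\gamma$ are arbitrary, the class of these matrices lies in $\mathcal G$. Multiplying by the same matrix for $h=0$ proves the claim.

\emph{Step 2: $e^{ih}\in\mathcal G$ for all self-adjoint $h\in Q_c$ with $T(h)=0$.}
Let $\mathfrak g$ be the set of self-adjoint $h\in Q_c$ with $e^{ish}\in\mathcal G$ for all $s\in\R$. By the Lie product formulas, $\mathfrak g$ is a norm-closed real subspace, and $h,k\in\mathfrak g$ implies $i(hk-kh)\in\mathfrak g$. It is also invariant under conjugation by the unitaries of $\Mat_m$.

Let $h,k\in Q'$ be self-adjoint and $s=\diag(1,-1,0,\dots,0)$. By Step 1, $s\otimes h\in\mathfrak g$. Hence $x\otimes h\in\mathfrak g$ for every traceless Hermitian matrix $x$. The bracket of $s\otimes h$ and $s\otimes k$ is $s^2\otimes i(hk-kh)$. As $s^2-2/m$ is traceless, we get $1\otimes i(hk-kh)\in\mathfrak g$. For a unitary $u\in Q'$, the element $h-uhu^*$ is the commutator of $hu^*$ and $u$. Being self-adjoint, it is a sum of two elements of the form $i(h'k'-k'h')$ with $h',k'$ self-adjoint. By Dixmier's theorem, $\mathfrak g$ contains $1\otimes h$ whenever $T(1\otimes h)=0$. Together with the elements $x\otimes h$, these span all self-adjoint elements of centre-valued trace zero.

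\emph{Step 3.} Write a given unitary of $Q_c$ as $e^{ih}$ with $0\le h\le2\pi$. Since $Q_c$ is of type II$_1$, there is a projection $p$ with $2\pi T(p)=T(h)$. Then
$$
e^{ih}=e^{i(h-T(h))}e^{i(T(h)-2\pi p)},
$$
and both factors belong to $\mathcal G$ by Step 2.
\end{proof}

\begin{lemma}\label{lem:product}
Let $c$ be split and $c\approx c'$. Then for every $\eps>0$ there is a unitary $w$ with $\spec_{c,c'}(w)\subseteq B_\eps$. In particular, $c\sim c'$.
\end{lemma}

\begin{proof}
Let $\eps_n=2^{-n}\eps$ for $n\ge1$, and let $\delta_n\downarrow0$ be as in Lemma \ref{lem:key} for $\eps_n$. Choose unitaries $w_n$ with $[w_n]_{c,c'}<\delta_n/2$. Then $[w_nw_{n+1}^*]_c<\delta_n$, so there are unitaries $v_n$ with
$$
\|v_n-w_nw_{n+1}^*\|_2\le\eps_n,\qquad\spec_c(v_n)\subseteq B_{\eps_n}.
$$
The unitaries $W_n=v_1\cdots v_{n-1}w_n$ satisfy $\|W_{n+1}-W_n\|_2=\|v_nw_{n+1}-w_n\|_2\le\eps_n$. Hence they converge in $\|\cdot\|_2$ to a unitary $w$. By \eqref{eq:smoothing}, for each $r>0$ we also have
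\begin{equation}\label{eq:limit}
w=\lim_{n\to\infty}v_1\cdots v_{n-1}S_rw_n.
\end{equation}
All terms on the right have spectrum in $B_{\eps+r}$, and $r$ is arbitrary.
\end{proof}

\subsection{Invariant matrix algebras}

It remains to replace a divisible cocycle by a split one.

\begin{lemma}\label{lem:conjugacy}
Given $c$, $m$ and $\eps>0$, there is $\delta>0$ with the following property. If $\iota,\iota':\Mat_m\to\M$ are unital embeddings with $[\iota]_c,[\iota']_c<\delta$, then $\iota'=\Ad u\circ\iota$ for a unitary $u$ with $[u]_c<\eps$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\iota_n,\iota_n'$ whose defects tend to zero. They define two embeddings into $Q_c$, which are conjugate by a unitary $(u_n)\in Q_c$. With $E_{ij}$ the matrix units, the sequence $y_n=\sum_i\iota_n'(E_{i1})u_n\iota_n(E_{1i})$ represents the same unitary, and $\iota_n'(x)y_n=y_n\iota_n(x)$ for all $x$.

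Choose unitaries $w_n$ with $\iota_n'=\Ad w_n\circ\iota_n$. Then $w_n^*y_n$ lies in the finite algebra $\iota_n(\Mat_m)'\cap\M$, where it has a polar decomposition with a unitary factor. Thus $y_n=\tilde u_n|y_n|$ with $\tilde u_n$ unitary and $\iota_n'=\Ad\tilde u_n\circ\iota_n$. Since $(|y_n|)$ represents $1$, we get $\lim_\omega[\tilde u_n]_c=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:model}
If $c$ is divisible, then there is a cocycle $\tilde c\approx c$ such that $\alpha^{\tilde c}$ fixes pointwise a unital copy of $\mathcal R=\bigcup_n\Mat_2^{\otimes n}$. In particular, $\tilde c$ is split.
\end{lemma}

\begin{proof}
Let $\delta_n\downarrow0$ be as in Lemma \ref{lem:conjugacy} for $m=2^n$ and $\eps=2^{-n}$. Choose unital embeddings $\iota_n:\Mat_2^{\otimes n}\to\M$ with $[\iota_n]_c<\delta_n$. There are unitaries $u_n$ with $[u_n]_c<2^{-n}$ and $\Ad u_n\circ\iota_{n+1}=\iota_n$ on $\Mat_2^{\otimes n}$. Put $v_n=u_1\cdots u_{n-1}$. The maps $\Ad v_n\circ\iota_n$ are compatible, so they define an embedding $\iota:\mathcal R\to\M$.

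By \eqref{eq:defect}, the cocycles $b^{(n)}_t=v_nc_t\alpha_t(v_n^*)$ satisfy
$$
\|b_t^{(n+1)}-b_t^{(n)}\|_2=\|\alpha_t^c(u_n)-u_n\|_2\le C(1+|t|)2^{-n}.
$$
So they converge locally uniformly to a cocycle $\tilde c$. Since $[v_n]_{b^{(n)},c}=0$, we have $[v_n]_{\tilde c,c}\to0$. For $x\in\mathcal R$ we have $[\iota(x)]_{b^{(n)}}=[\iota_n(x)]_c\to0$, whence $[\iota(x)]_{\tilde c}=0$. By \eqref{eq:defect}, $\iota(x)$ is fixed.
\end{proof}

\begin{lemma}\label{lem:homogeneous}
If $c$ is divisible and $H(c)$ spans $\R^d$, then there is a split cocycle $\hat c\sim c$ with $H(\hat c)=\R^d$.
\end{lemma}

\begin{proof}
Take $\tilde c$ from Lemma \ref{lem:model} and regard $\mathcal R$ as a subalgebra of $\M$. Then $\tilde c\sim c$ by Lemma \ref{lem:product}, and $H(\tilde c)=H(c)$ contains a basis $a_1,\dots,a_d$ of $\R^d$. Index the tensor factors of $\mathcal R$ by $\{0,\dots,d\}\times\N$, and let $p_{j,l}$ be a minimal projection of the factor $(j,l)$. Define a $d$-tuple of commuting, bounded, self-adjoint elements and a cocycle by
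$$
A=\sum_{j=1}^d\sum_{l=1}^\infty2^{-l}p_{j,l}\,a_j,\qquad\hat c_t=e(t\cdot A)\tilde c_t.
$$
As $\alpha^{\hat c,\tilde c}_t(1)=e(t\cdot A)$, we have $\hat c\sim\tilde c$. The factors $(0,l)$ are fixed by $\alpha^{\hat c}$, so $\hat c$ is split. Since $H(\hat c)$ is a closed group, it remains to show that $2^{-n}a_j\in H(\hat c)$ for all $j$ and $n$.

The factors $(j,1),\dots,(j,n)$ generate a matrix algebra with matrix units $f_{i,i'}$, $0\le i,i'<2^n$, such that $\sum_{l\le n}2^{-l}p_{j,l}=\sum_ii2^{-n}f_{i,i}$. Fix $N\ge n$. Let $A_N$ be the part of $A$ with $l\le N$, and let $\mathcal R_N$ be generated by the factors with $l\le N$.

There are unitaries $v$ that commute with $\mathcal R_N$ and have arbitrarily small defect $[v]_{\tilde c,\tilde c^{a_j}}$. Indeed, if this defect is small for $v_0$, then the embedding $\Ad v_0|_{\mathcal R_N}$ has small defect for $\tilde c$. By Lemma \ref{lem:conjugacy} it equals $\Ad u|_{\mathcal R_N}$ with $[u]_{\tilde c}$ small, and we take $v=u^*v_0$. Now consider the unitary
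$$
w=\sum_{i=0}^{2^n-2}f_{i+1,i}+f_{0,2^n-1}v.
$$
Conjugation by $e(t\cdot A_N)$ multiplies $f_{i+1,i}$ by $e(2^{-n}t\cdot a_j)$, multiplies $f_{0,2^n-1}$ by $e((2^{-n}-1)t\cdot a_j)$, and fixes $v$. For $t\in[0,1]^d$ it follows that
$$
\|\alpha^{\hat c}_t(w)-e(2^{-n}t\cdot a_j)w\|_2\le\|\alpha_t^{\tilde c}(v)-e(t\cdot a_j)v\|_2+C2^{-N}.
$$
The right-hand side can be made arbitrarily small.
\end{proof}

\begin{theorem}\label{thm:abstract}
Let $c$ and $c'$ be divisible cocycles such that $H(c)$ and $H(c')$ both span $\R^d$. Then $c\sim c'$. If $H(c)=H(c')=\R^d$, then for every $\eps>0$ there is a unitary $w$ with $\spec_{c,c'}(w)\subseteq B_\eps$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:homogeneous} gives split cocycles $\hat c\sim c$ and $\hat c'\sim c'$. By Lemma \ref{lem:folner} we have $\hat c\approx\hat c'$, so $\hat c\sim\hat c'$ by Lemma \ref{lem:product}.

If $H(c)=H(c')=\R^d$, then Lemmas \ref{lem:folner} and \ref{lem:model} give a split cocycle $\tilde c$ with $\tilde c\approx c\approx c'$. By Lemma \ref{lem:product} there are unitaries $u,u'$ with $\spec_{\tilde c,c}(u)$ and $\spec_{\tilde c,c'}(u')$ contained in $B_{\eps/2}$. Take $w=u^*u'$.
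\end{proof}

\section{Proof of Theorem \ref{thm:main2}}

\subsection{Windows and cocycles}\label{sec:dictionary}

Let $D(\Lambda)=1$ and fix an orthonormal window $g_0$, which exists by \cite{bekka}. Let $\M$ be the von Neumann algebra generated by $\rho(\Lambda)$, and recall that $\rho(z)\rho(z')=e(\sigma(z,z'))\rho(z')\rho(z)$. The vector $g_0$ is cyclic and $\tau(a)=\langle ag_0,g_0\rangle$ is a trace. Hence $\tau$ is faithful, the map $a\mapsto ag_0$ identifies $L^2(\M)$ with $L^2(\R^d)$, and the commutant of $\M$ consists of the right multiplications.

The orthonormal windows are exactly the functions $ug_0$ with $u\in\M$ unitary. Indeed, each $ug_0$ is cyclic and induces $\tau$. Conversely, if $g$ is an orthonormal window, then $ag_0\mapsto ag$ is a unitary in the commutant.

Let $M_t=\rho(0,t)$ and $\alpha_t=\Ad M_t$, so that
\begin{equation}\label{eq:eigen1}
\alpha_t(\rho(\lambda))=e(t\cdot\pi_1\lambda)\rho(\lambda),\quad\lambda\in\Lambda.
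\end{equation}
Since $M_tg_0$ is an orthonormal window, we have $M_tg_0=c_t^*g_0$ with $c_t$ unitary. Then $M_t(ag_0)=\alpha_t(a)c_t^*g_0$ for $a\in\M$. This shows that $c$ is a cocycle and that
\begin{equation}\label{eq:support}
\spec_{1,c}(a)=\supp(ag_0).
\end{equation}
Thus a compactly supported orthonormal window exists if and only if $1\sim c$.

For $\mu\in\Lambda^\circ$ the operator $\rho(\mu)$ commutes with $\M$, so it is right multiplication by a unitary $r_\mu\in\M$. Applying the commutation relations to $g_0$ gives
\begin{equation}\label{eq:eigen2}
\alpha_t^c(r_\mu)=e(t\cdot\pi_1\mu)r_\mu,\qquad r_\nu r_\mu=e(\sigma(\mu,\nu))r_\mu r_\nu.
\end{equation}
By \eqref{eq:eigen1} and \eqref{eq:eigen2},
\begin{equation}\label{eq:H}
\pi_1(\Lambda)\subseteq H(1),\qquad\pi_1(\Lambda^\circ)\subseteq H(c).
\end{equation}

\subsection{Non-exceptional lattices}

The next two lemmas will show that the cocycles $1$ and $c$ are divisible. We write $P=\{0\}\times\R^d$. The annihilator of $\pi_1(\Lambda)$ is $\{\xi:(0,\xi)\in\Lambda^\circ\}$. In particular, $\pi_1(\Lambda)$ is dense if and only if $\Lambda^\circ\cap P=\{0\}$.

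\begin{lemma}\label{lem:rotation}
If $\Lambda$ is not exceptional, then there are $\lambda_n,\mu_n\in\Lambda$ and an irrational $\theta$ such that $\pi_1\lambda_n\to0$, $\pi_1\mu_n\to0$ and $e(\sigma(\lambda_n,\mu_n))\to e(\theta)$.
\end{lemma}

\begin{proof}
Let $S\subseteq\R/\Z$ be the set of all limits of $\sigma(\lambda_n,\mu_n)$ along sequences with $\pi_1\lambda_n\to0$ and $\pi_1\mu_n\to0$. It is closed and invariant under multiplication by integers. Suppose that it contains no irrational point. Then $qS=\{0\}$ for some $q\in\N$, for otherwise $S$ would contain arbitrarily large cyclic groups. Hence there is $\delta>0$ such that $q\sigma(\lambda,\mu)$ is within $1/10$ of $\Z$ for all $\lambda,\mu$ in
$$
\Lambda(\delta)=\{\lambda\in\Lambda_0:|\pi_1\lambda|\le\delta\}.
$$

Fix $\lambda\in\Lambda(\delta)$. If $\mu\in\Lambda(\delta/n)$, then $\mu,2\mu,\dots,n\mu\in\Lambda(\delta)$, so $q\sigma(\lambda,\mu)$ is within $1/(10n)$ of $\Z$. Therefore the character $\mu\mapsto e(q\sigma(\lambda,\mu))$ of $\Lambda_0$ is a continuous function of $\pi_1\mu$. This means that
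$$
e(q\sigma(\lambda,\mu))=e(\ell(\lambda)\cdot\pi_1\mu),\quad\mu\in\Lambda_0,
$$
for a unique $\ell(\lambda)\in V$, and $|\ell(\lambda)|\le1/(10\delta)$.

Since $\pi_1(\Lambda_0)$ is dense in the connected group $V$, the set $\Lambda(\delta)$ generates $\Lambda_0$. So $\ell$ extends to a homomorphism $\Lambda_0\to V$ satisfying the same identity. It is bounded by $1/(10\delta n)$ on $\Lambda(\delta/n)$. Hence $\ell=C\circ\pi_1$ for a linear map $C:V\to V$. As $\sigma$ is alternating, $Cx\cdot x'+Cx'\cdot x$ is an integer on a dense subset of $V\times V$, so it vanishes identically. Now \eqref{eq:exceptional} holds with any alternating extension of $\Theta(x,x')=q^{-1}Cx\cdot x'$ to $\R^d$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dual}
If $\Lambda^\circ$ is exceptional, then so is $\Lambda$.
\end{lemma}

\begin{proof}
Let $\Theta$ be such that $\sigma'=\sigma-\Theta(\pi_1\cdot,\pi_1\cdot)$ is rational on $(\Lambda^\circ)_0$. The form $\sigma'$ agrees with $\sigma$ when one argument lies in $P$, and it follows that it is nondegenerate. Let $W$ and $W'$ be the real spans of $\Lambda\cap P$ and $\Lambda^\circ\cap P$. Their orthogonal complements $W^\perp$ and $W'^\perp$ are the same for both forms. By the description of the annihilators,
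$$
\Lambda_0=\Lambda\cap W'^\perp,\qquad(\Lambda^\circ)_0=\Lambda^\circ\cap W^\perp.
$$
The second group spans $W^\perp$, which is defined by equations with integer coefficients in a basis of $\Lambda^\circ$. The radical of $\sigma'$ on $W^\perp$ is $W$. Since $\sigma'$ is rational on $(\Lambda^\circ)_0$, this radical is spanned by vectors of $\Lambda^\circ$. Hence $W\subseteq W'$ and $\Lambda_0\subseteq W^\perp$.

Write $\Theta(x,x')=Cx\cdot x'$ and $S(x,\xi)=(x,\xi+Cx)$. Then
$$
\sigma'(Sz,z')=\sigma(z,z'),\qquad\sigma'(Sz,Sz')=\sigma(z,z')+\Theta(\pi_1z,\pi_1z').
$$
For $\lambda\in\Lambda_0$ we have $S\lambda\in W^\perp$, and $\sigma'(S\lambda,\cdot)$ is integer valued on $(\Lambda^\circ)_0$. A rational linear system with a real solution has a rational solution. So there is $\lambda'$ in the rational span of $(\Lambda^\circ)_0$ with $S\lambda-\lambda'\in W$. For $\lambda,\mu\in\Lambda_0$ we conclude that
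$$
\sigma(\lambda,\mu)+\Theta(\pi_1\lambda,\pi_1\mu)=\sigma'(\lambda',\mu')\in\Q.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Take $\lambda_n,\mu_n$ from Lemma \ref{lem:rotation}. By \eqref{eq:eigen1}, the sequences $(\rho(\lambda_n))$ and $(\rho(\mu_n))$ define unitaries $u,v\in Q_1$ with $uv=e(\theta)vu$. The irrational rotation algebra has a unique tracial state, so $u$ and $v$ generate a II$_1$ factor. Hence the cocycle $1$ is divisible. By Lemma \ref{lem:dual}, $\Lambda^\circ$ is not exceptional either, and the same argument with \eqref{eq:eigen2} shows that $c$ is divisible. By \eqref{eq:H}, the groups $H(1)$ and $H(c)$ span $\R^d$, and they equal $\R^d$ if both projections are dense. The first two assertions now follow from Theorem \ref{thm:abstract} and \eqref{eq:support}.

Let $d\ge2$ and $\Lambda=G\Z^{2d}$ with $G\in\mathrm{SL}_{2d}(\R)$. Outside a countable union of proper algebraic subsets, the $d$-plane $G^{-1}P$ has the following properties:
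\begin{itemize}
\item it contains no nonzero rational vector;
\item it lies in no rational hyperplane;
\item no nonzero rational alternating form vanishes on it.
\end{itemize}
The third property is where $d\ge2$ is needed. The first two say that $\Lambda\cap P=\Lambda^\circ\cap P=\{0\}$, so both projections are dense and $\Lambda_0=\Lambda$. For every $\Theta$, the form $\sigma-\Theta(\pi_1\cdot,\pi_1\cdot)$ is nonzero and vanishes on $P\times P$. By the third property it is not rational on $\Lambda$, so $\Lambda$ is not exceptional.
\end{proof}

\section{Proof of Theorem \ref{thm:main3} and Theorem \ref{thm:main1}}

We keep the notation of Section \ref{sec:dictionary} and put $Z=\Lambda\cap\Lambda^\circ$. Every $a\in\M$ has an expansion $\sum_\lambda a_\lambda\rho(\lambda)$ in $L^2(\M)$. Comparing coefficients shows that the centre of $\M$ is generated by $\rho(Z)$, and that its $\alpha$-invariant part is generated by $\rho(Z\cap P)$.

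\subsection{A determinant argument}\label{sec:determinant}

\begin{proof}[Proof of Theorem \ref{thm:main3}(1)]
Suppose that $g$ is an orthonormal window with $I_\kappa(g)<\infty$ for all $\kappa$, and take $g_0=g$. As $Z$ has finite index, $\M$ is a finitely generated module over its centre, so it is of type I. The automorphisms $\alpha_z=\Ad\rho(z)$, $z\in\R^{2d}$, preserve $\tau$ and have only the scalars as common fixed points. Hence $\M$ is homogeneous, that is, $\M=L^\infty(X;\Mat_q)$ for a standard probability space $X$ and some $q\in\N$. The determinant $\M\to L^\infty(X)$ commutes with automorphisms.

Write $\rho(z)g=b_zg$ with $b_z\in\M$ unitary. For $z=(x,\xi)$ and $z'=(x',\xi')$ we have $\alpha_z(b_{z'})b_z=e(-\xi'\cdot x)b_{z+z'}$. Therefore the unitary operators $\Pi(z)f=\alpha_z(f)\det b_z$ on $L^2(X)$, which depend strongly continuously on $z$, satisfy
$$
\Pi(z)\Pi(z')=e(-q\xi'\cdot x)\Pi(z+z').
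$$
By the Stone--von Neumann theorem \cite{folland}, all spectral measures of the representation $t\mapsto\Pi(0,t)$ are absolutely continuous. We will show that the spectral measure of the constant function $1$ is singular.

For $\zeta=t+is\in\C^d$ let $\beta_\zeta\in L^2(\M)$ correspond to the function $e(\zeta\cdot y)g(y)$, so that $\beta_t=b_{(0,t)}$. The map $\zeta\mapsto\beta_\zeta$ is entire, and $N(s)=\|\beta_{t+is}\|_2$ does not depend on $t$. Splitting the integral at $|y|=e^{4\pi|s|/\kappa}$ gives
$$
N(s)^2\le I_\kappa(g)\exp\big(4\pi|s|e^{4\pi|s|/\kappa}\big).
$$
Hence $\log N(s)\le C_\eps e^{\eps|s|}$ for every $\eps>0$.

The Taylor series of $\beta_\zeta$ converges absolutely in $L^2(\M)$ for all $\zeta$. So for almost every $\chi\in X$ it defines an entire matrix function $\beta_\zeta(\chi)$. This function is unitary for rational $\zeta$, hence for real $\zeta$. By Fubini's theorem, for almost every $\chi$,
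$$
\int_{\C^d}\|\beta_\zeta(\chi)\|^2N(\operatorname{Im}\zeta)^{-2}(1+|\zeta|)^{-2d-1}\,d\zeta<\infty.
$$
Fix such a $\chi$ and let $F(\zeta)=\det\beta_\zeta(\chi)$. The mean value inequality on unit balls gives, for every $\eps>0$,
\begin{equation}\label{eq:growth}
\log|F(t+is)|\le C_\eps\big(\log(2+|t|)+e^{\eps|s|}\big).
\end{equation}

Since $|F|=1$ on $\R^d$, we have $F(\zeta)\overline{F(\bar\zeta)}=1$ on $\C^d$. Thus $F=e(\varphi)$ with $\varphi$ entire and $\varphi(0)=0$, and $|\operatorname{Im}\varphi|$ obeys the bound in \eqref{eq:growth}. By the gradient estimate for harmonic functions, so do the derivatives $\partial_j\varphi$. For $v\in\R^d$, the function $w\mapsto(\partial_j\varphi(wv)-\partial_j\varphi(0))/w$ is therefore entire, of exponential type zero, and tends to zero along the real axis. By the Phragm\'en--Lindel\"of principle \cite{boas} it vanishes. So $\varphi$ is linear. We have shown that
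$$
\det b_{(0,t)}=e(t\cdot a),\quad t\in\R^d,
$$
for a measurable map $a:X\to\R^d$. The spectral measure of $1$ is the distribution of $a$.

The identity $\alpha_t(\det b_{(0,t')})\det b_{(0,t)}=\det b_{(0,t+t')}$ now shows that every $e(t'\cdot a)$ is $\alpha$-invariant. Let $(0,t_1),\dots,(0,t_k)$ be a basis of $Z\cap P$. Then $k<d$, since otherwise $\pi_1(\Lambda)$ would lie in the dual of the lattice generated by the $t_j$. The invariant part of the centre is $L^\infty(\T^k)$, with $M_{t_j}=e(\theta_j)$. So $a=a(\theta)$ is a Borel function on $\T^k$. Since $b_{(0,t_j)}=M_{t_j}$ is central, we have $e(t_j\cdot a(\theta))=e(q\theta_j)$ almost everywhere. The distribution of $a$ is thus carried by the Borel set
$$
\{y\in\R^d:\ y=a(\theta)\text{ for some $\theta$ with }q\theta_j\equiv t_j\cdot y\bmod1,\ 1\le j\le k\}.
$$
Each fibre of the map $y\mapsto(t_j\cdot y)_{j\le k}$ has dimension $d-k\ge1$ and meets this set in at most $q^k$ points. Hence the set has Lebesgue measure zero, a contradiction.
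\end{proof}

\subsection{Windows with optimal decay}

\begin{proof}[Proof of Theorem \ref{thm:main3}(2)]
Since $\Lambda^\circ$ contains an integer multiple of $\Lambda$, both projections are dense. By \eqref{eq:H} and Lemma \ref{lem:folner}, $1\approx c$.

In place of Lemma \ref{lem:key} we use a weaker statement. For every $\eps>0$ there is $\delta>0$ such that each unitary $u$ with $[u]_1<\delta$ satisfies $\|u-e^{ih}\|_2\le\eps$ for some $h=h^*$ with $\|h\|\le\pi$ and $\spec_1(h)\subseteq B_\eps$. Indeed, a sequence of counterexamples would define a unitary in $Q_1$. It has a self-adjoint logarithm $(h_n)\in Q_1$ with $\|h_n\|\le\pi$, and the elements $S_\eps h_n$ give a contradiction.

Fix $\eps>0$ and repeat the construction in Lemma \ref{lem:product} with $v_n=e^{ih_n}$, where $\|h_n\|\le\pi$ and $\spec_1(h_n)\subseteq B_{\eps_n}$. By \eqref{eq:limit}, we obtain a unitary $w$ that is the limit of $x_n=v_1\cdots v_{n-1}S_1w_n$.

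If $x$ has spectrum in $B_r$, then its orbit extends to an entire function. Bernstein's inequality, applied to the Taylor series, gives
$$
\|\alpha_{t+is}(x)-\alpha_t(x)\|\le(e^{2\pi r|s|}-1)\|x\|,
$$
and the same holds for $\alpha^{1,c}$. We also have $\|e^{i(h+y)}\|\le e^{\|y\|}$ for self-adjoint $h$, and $\sum_n(e^{2\pi\eps_n|s|}-1)\le e^{2\pi\eps|s|}$. Consequently
\begin{equation}\label{eq:K}
\|\alpha^{1,c}_{t+is}(x_n)\|\le K(s):=\exp\big(\pi e^{2\pi\eps|s|}+2\pi|s|\big).
\end{equation}
Thus $\int e^{-4\pi s\cdot y}|x_ng_0(y)|^2\,dy\le K(s)^2$. By Fatou's lemma, the orthonormal window $g=wg_0$ satisfies the same bound. Let $R>1$, and take $s$ along the $j$-th axis with $|s|=(2\pi\eps)^{-1}\log R$. We get
$$
\int_{|y_j|\ge R}|g(y)|^2\,dy\le2\exp\Big(2\pi R-\frac2\eps(R-1)\log R\Big).
$$
Hence $I_\kappa(g)<\infty$ if $\eps$ is small enough in terms of $\kappa$ and $d$.

Finally, \eqref{eq:K} and Cauchy's estimates give $\|\alpha_t^{1,c}(x_n)-x_n\|\le C|t|$ uniformly in $n$, and this bound passes to $w$. So $\|S_rw-w\|\to0$ as $r\to\infty$. By \eqref{eq:support}, the function $(S_rw)g_0$ is supported in $B_r$. Its Gabor system is the image of $\mathbf G(g,\Lambda)$ under right multiplication by $w^*S_rw$, and this operator tends to the identity in norm.
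\end{proof}

\subsection{The characterization}

For discrete projections we use the theorem of Grepstad and Kolountzakis \cite{GK}: two lattices in $\R^d$ of equal covolume have a common bounded measurable fundamental domain.

\begin{proof}[Proof of Theorem \ref{thm:main1}]
The implication (1)$\Rightarrow$(2) is contained in Theorem \ref{thm:main3}(1).

Suppose that $L=\pi_1(\Lambda)$ is discrete. We follow Han and Wang. The group $K=\{\xi:(0,\xi)\in\Lambda\}$ is a lattice, and its dual $K^*$ has the same covolume as $L$. Let $\Omega$ be a common bounded fundamental domain of $L$ and $K^*$. For $x\in L$, the frequencies $\xi$ with $(x,\xi)\in\Lambda$ form a coset of $K$. The corresponding exponentials form an orthogonal basis for $L^2(\Omega+x)$. Hence the normalized indicator function of $\Omega$ is an orthonormal window.

By Theorem \ref{thm:main2}, it remains to show that an exceptional lattice for which $\pi_1(Z)$ spans $\R^d$ is symplectically rational. The image of $\Lambda$ in $\R^d/V$ is a lattice, and the kernel of this map is $\Lambda_0$. The image of $Z$ spans $\R^d/V$, so $Z+\Lambda_0$ has finite index in $\Lambda$. Moreover, the kernel of the induced linear map $\operatorname{span}Z\to\R^d/V$ is spanned by $Z\cap\Lambda_0$. Therefore $\pi_1(Z\cap\Lambda_0)$ spans $V$.

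Let $\Theta$ satisfy \eqref{eq:exceptional} and let $z\in Z\cap\Lambda_0$. The functional $\Theta(\pi_1z,\cdot)$ is rational on the finitely generated group $\pi_1(\Lambda_0)$, so its values there have bounded denominators. That group is dense in $V$, so the functional vanishes on $V$. Hence $\Theta=0$ on $V\times V$, and $\sigma$ is rational on $\Lambda_0$. It is then rational on $Z+\Lambda_0$, and thus on $\Lambda$.
\end{proof}

\subsection{An exceptional lattice}

We end by showing that the spanning condition in Theorem \ref{thm:main1} cannot be omitted.

\begin{proposition}\label{prop:example}
Let $\Gamma=\{(m+\sqrt2n,n):m,n\in\Z\}$ and $p\in\R^2\setminus\Q\Gamma$. Let $\Lambda\subset\R^4$ consist of the points with
$$
(x_1,\xi_1)=\gamma+mp,\quad(x_2,\xi_2)=(m,n),\qquad\gamma\in\Gamma,\ m,n\in\Z.
$$
Then $D(\Lambda)=1$ and $\Lambda$ is not symplectically rational, but $\Lambda$ has no compactly supported orthonormal window.
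\end{proposition}

\begin{proof}
The density is one because $\Lambda$ has a block triangular generating matrix with unimodular diagonal blocks. Since $\Gamma^\circ=\Gamma$ and $p\notin\Q\Gamma$, some $\sigma(\gamma,p)$ is irrational, so $\Lambda$ is not symplectically rational.

We first show that $\mathbf G(h,\Gamma)$ is complete for every nonzero, compactly supported $h\in L^2(\R)$. The algebra of $\Gamma$ is commutative, say $L^\infty(X)$. Identify $L^2(\R)$ with $L^2(X)$ as in Section \ref{sec:dictionary}. The closed span of $\mathbf G(h,\Gamma)$ is then $L^2(S)$, where $S=\{h\ne0\}\subseteq X$. As in Section \ref{sec:determinant}, the function $t\mapsto(M_th)(\chi)$ is entire for almost every $\chi$. So the set $\{M_th\ne0\}$ is the same, up to null sets, for almost every $t$. Its indicator function is $\alpha_t(1_S)$, and by continuity $1_S$ is invariant. As $\Gamma\cap P=\{0\}$, it follows that $S=X$.

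Now suppose that $g$ is a compactly supported orthonormal window for $\Lambda$, and put $g_j=g(\cdot,s+j)$ for $j\in\Z$. Periodizing the orthonormality relations in the second variable and comparing Fourier coefficients gives, for almost every $s\in[0,1)$,
$$
\sum_{j\in\Z}\langle\rho(\gamma+mp)g_{j-m},g_j\rangle=\delta_{\gamma,0}\delta_{m,0},\quad\gamma\in\Gamma,\ m\in\Z.
$$
Fix such an $s$, and let $j_1\le j_2$ be the least and the greatest index with $g_j\ne0$. For $m=j_2-j_1$ the sum has only one term. If $m>0$, then $g_{j_2}$ is orthogonal to the complete system $\mathbf G(\rho(mp)g_{j_1},\Gamma)$, which is impossible. If $m=0$, then $\mathbf G(g_{j_1},\Gamma)$ is orthonormal and complete, which contradicts Theorem \ref{thm:main3}(1).
\end{proof}

\end{document}
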